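\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ao}{\mathring{\mathcal A}}
\newcommand{\Wo}{\mathring W}
\newcommand{\PP}{\mathcal P}
\newcommand{\iy}{\infty}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Characterization of the reflection coefficient\\
for the matrix Sturm-Liouville equation on the line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The scattering data of the matrix Sturm-Liouville equation on the line are described for Hermitian potentials with a finite moment of any order $s\ge1$. The necessary and sufficient conditions are explicit, use only the right reflection coefficient, and cover zero-energy resonances of every multiplicity. One of them has no scalar counterpart, and an example shows that it cannot be dropped.

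\section{Introduction}

Fix an integer $m\ge1$ and a real number $s\ge1$. Our subject is the equation
\begin{equation}\label{eq}
-Y''+Q(x)Y=\rho^2Y,\quad x\in\R,
\end{equation}
whose $m\times m$ potential satisfies
\begin{equation}\label{mom}
Q(x)=Q^*(x),\qquad \int_{\R}(1+|x|)^s\|Q(x)\|\,dx<\iy.
\end{equation}
Its right scattering data consist of the reflection coefficient $S(\rho)$, the eigenvalues and the weight matrices. We determine exactly which collections occur as such data.

For $m=1$ this question goes back to L.D. Faddeev \cite{Fad}. It was answered by V.A. Marchenko \cite{Mar} for $s=1$ and by P. Deift and E. Trubowitz \cite{DT} for $s=2$; higher moments are treated in \cite{EGLT}. These theorems involve both reflection coefficients, whose Fourier transforms must decay on opposite half-lines. (See also A. Melin \cite{Mel} for an operator approach.) Conditions on a single reflection coefficient were found by C. Frayer, R.O. Hryniv, Ya.V. Mykytyuk and P.A. Perry \cite{FHMP,HMP} for scalar Miura potentials. Those potentials have no eigenvalues and need not satisfy \eqref{mom}. The requirement imposed in \cite{HMP} on $(1-|S|^2)/\rho^2$ is the model for our Condition C3.

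For matrix potentials on the {\it half-line}, the data were characterized by Z.S. Agranovich and V.A. Marchenko \cite{AM}, and under general boundary conditions by T. Aktosun and R. Weder \cite{AW}. On the {\it line}, the only characterization known to us is that of N. Bondarenko \cite{B}, for $s=1$. It is implicit. It postulates a solution $D(\rho)$ of a matrix Riemann problem with a singularity at $\rho=0$, and then requires estimates for the left reflection coefficient built from $D$. For $m>1$ there is no formula for $D$, and \cite{B} constructs it from given data only when $S\equiv0$.

The difficulty lies at $\rho=0$. Continuity of $S$ at this point is due to I.M. Guseinov \cite{Gus} and M. Klaus \cite{Kl} for $m=1$, and to T. Aktosun, M. Klaus and C. van der Mee \cite{AKM} for matrices. Integrability of the Fourier transform of $S$ on the whole line is proved in \cite{EKMT} for $m=1$; see \cite{NW} for the matrix case. A characterization requires finer information.

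Here we remove both $D$ and the left reflection coefficient from the characterization, and extend it to all $s\ge1$. The discrete data turn out to be free, and $S$ has to satisfy four conditions. The first asks that the derivative of the Fourier transform of $S$ have a finite moment of order $s$ on the {\it whole} line. The second is pointwise. The last two concern matrices obtained from the blocks of $I-S^*S$ by algebraic operations. The fourth is a purely matrix phenomenon: because of it, $S(-\rho)$ can be a reflection coefficient while $S(\rho)$ is not.

Section 2 recalls the theorem of \cite{B}, which is used in our proof of sufficiency, and introduces a Banach algebra adapted to \eqref{mom}. In Section 3 we find the structure of the transmission coefficient, state the four conditions and prove their necessity. In Section 4 we solve the Riemann problem under these conditions. Section 5 contains the main result, Theorem \ref{main}, followed by special cases, the example just mentioned, and an application to the matrix KdV evolution.

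We use the following notation. The unit matrix of any size is $I$, and $\|\cdot\|$ is the operator norm of a matrix. For $p\ge0$, $L_p$ is the {\it weighted} space $L^1(\R,(1+|t|)^p\,dt)$. A matrix function belongs to a class if its entries do. The letter $c$ denotes various positive constants. Finally,
$$
\overline\R=\R\cup\{\iy\},\qquad f^\sharp(\rho)=f^*(-\rho),\qquad z=z(\rho)=\frac{\rho}{\rho+i}.
$$

\section{Preliminaries}

{\bf 2.1. Scattering data.} The facts in this subsection are taken from \cite[Sections 2--5]{B}. Let $F_\pm(x,\rho)$ be the Jost solutions of \eqref{eq}, so that $e^{\mp i\rho x}F_\pm\to I$ as $x\to\pm\iy$. For real $\rho\ne0$,
$$
F_-(x,\rho)=F_+(x,\rho)C(\rho)+F_+(x,-\rho)D(\rho).
$$
With $\langle Z,Y\rangle=Z'Y-ZY'$, the coefficients are
\begin{equation}\label{wr}
2i\rho D(\rho)=\langle F_+^*(x,-\rho),F_-(x,\rho)\rangle,\qquad
-2i\rho C(\rho)=\langle F_+^*(x,\rho),F_-(x,\rho)\rangle .
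\end{equation}
The matrix $D(\rho)$ is invertible for real $\rho\neq0$. The transmission coefficient $T=D^{-1}$ and the right reflection coefficient $S=S_+=CT$ satisfy
\begin{equation}\label{G}
T^*T=G:=I-S^*S .
\end{equation}
The function $T$ extends to the upper half-plane with finitely many simple poles $i\tau_k$, $k=1,\dots,N$, where $-\tau_k^2$ are the eigenvalues. The weight matrices $N_k$ are defined by $F_-(x,i\tau_k)\Res_{\rho=i\tau_k}T=iF_+(x,i\tau_k)N_k$. The {\it right scattering data} are
$$
J_+=\{S,\{\tau_k,N_k\}_{k=1}^N\}.
$$
We call a finite, possibly empty, family $\{\tau_k,N_k\}$ {\it admissible} if the $\tau_k$ are positive and distinct, and $N_k=N_k^*\ge0$, $N_k\ne0$. The family in the scattering data is always admissible.

The left data, with reflection coefficient $S_-$, are defined by exchanging the two ends of the line. Put
$$
R_\pm(x)=\frac1{2\pi}\int_\R S_\pm(\rho)e^{\pm i\rho x}\,d\rho,\qquad M(x)=R_+(x)+\sum_{k=1}^NN_ke^{-\tau_kx}.
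$$
The kernel $K(x,y)$ of the transformation operator for $F_+$ is continuous, is integrable in $y$, and satisfies
\begin{equation}\label{GLM}
K(x,y)+M(x+y)+\int_x^\iy K(x,t)M(t+y)\,dt=0,\quad y\ge x,\qquad Q(x)=-2\frac d{dx}K(x,x).
\end{equation}
The mirror image of \eqref{GLM} holds for the left data.

\begin{thm}[Bondarenko {\cite[Section 5.1]{B}}]\label{Bond}
A collection $J_+$ with an admissible family $\{\tau_k,N_k\}$ is the right scattering data of a Hermitian potential $Q\in L_1$ if and only if {\rm(A)} and {\rm(B)} hold.

{\rm(A)} For real $\rho\ne0$, $S$ is continuous, $\|S\|<1$ and $S^\sharp=S$; also $S=o(\rho^{-1})$ at infinity. The function $R_+$ is Hermitian, square integrable and absolutely continuous, and $R_+$, $(1+|x|)R_+'$ are integrable on every half-line $(a,\iy)$.

{\rm(B)} Some matrix function $D$ has the following properties.
\begin{enumerate}\itemsep0pt
\item[\rm B1.] $D$ is analytic in the open upper half-plane, and $\rho D$ is continuous in the closed one.
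\item[\rm B2.] The zeros of $\det D$ are the points $i\tau_k$. They are simple poles of $D^{-1}$, with residues $C_kN_k$, $\det C_k\ne0$.
\item[\rm B3.] $D=I+O(\rho^{-1})$ as $|\rho|\to\iy$.
\item[\rm B4.] $D^{-1}$ is bounded near $\rho=0$.
\item[\rm B5.] $(D^*)^{-1}D^{-1}=I-S^*S$ for real $\rho\neq0$.
\item[\rm B6.] $\rho(S(\rho)+I)D(\rho)\to0$ as $\rho\to0$ along $\R$.
\item[\rm B7.] For $S_-(\rho):=-D^*(\rho)S^*(\rho)(D^*(-\rho))^{-1}$, the function $R_-$ is absolutely continuous, and $R_-$, $(1+|x|)R_-'$ are integrable on every half-line $(-\iy,a)$.
\end{enumerate}
\end{thm}

The potential in this theorem is unique, and the function $S_-$ of B7 is its left reflection coefficient \cite[Sections 4 and 5.1]{B}.

\medskip
{\bf 2.2. A Banach algebra.} Let $\Wo_p$ consist of the functions $f(\rho)=\int_\R\hat f(t)e^{i\rho t}dt$ with $\hat f\in L_p$, normed by $\|\hat f\|_{L_p}$. We call $\hat f$ the {\it kernel} of $f$. The weighted Wiener algebra $W_p=\mathbb C\oplus\Wo_p$ contains all rational functions bounded on $\R$. Put
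$$
e_a(\rho)=\int_0^ae^{i\rho t}\,dt=\frac{e^{i\rho a}-1}{i\rho},\qquad
\Ao=\Bigl\{f=\int_\R\mu(a)e_a\,da:\ \mu\in L_s\Bigr\},\qquad \|f\|_\A=\|\mu\|_{L_s},
$$
and $\A=\A_s=\mathbb C\oplus\Ao$. The identity $i\rho f=\int\mu(a)e^{i\rho a}da-\int\mu(a)\,da$ shows that $f$ determines $\mu$, and that
\begin{equation}\label{crit}
f\in\Ao\iff f\text{ is continuous on $\R$ and }\rho f\in W_s.
\end{equation}
By Fubini's theorem, $f\in\Ao$ has the kernel $\hat f(t)=\int_t^\iy\mu$ for $t>0$, $\hat f(t)=-\int_{-\iy}^t\mu$ for $t<0$. Thus $\Ao$ consists of the functions whose kernel is integrable and is absolutely continuous on each half-line, with derivative in $L_s$. In particular, $\Ao\subset\Wo_{s-1}$ and $\sup|f|\le\|f\|_\A$. The jump of $\hat f$ at zero equals $\int\mu=-\lim_{|\rho|\to\iy}i\rho f$. Therefore
\begin{equation}\label{ac}
\text{for $f\in\Ao$, the kernel $\hat f$ is absolutely continuous on $\R$}\iff f=o(\rho^{-1}).
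\end{equation}

Let $\Ao^\pm$ consist of those $f\in\Ao$ whose kernel vanishes for $\pm t<0$, and let $\A^\pm=\mathbb C\oplus\Ao^\pm$. Truncation of $\mu$ gives bounded complementary projections $\PP_\pm:\Ao\to\Ao^\pm$. A function $f\in\A^+$ is analytic in the upper half-plane and continuous in its closure, where $f=f(\iy)+O(\rho^{-1})$. The maps $f\mapsto f^*$ and $f\mapsto f(-\rho)$ are isometries which exchange $\A^+$ and $\A^-$.

\begin{lem}\label{alg}
{\rm(i)} For $f\in\Ao$, the product $e_af$ lies in $\Ao$, depends continuously on $a$, and $\|e_af\|_\A\le c(1+|a|)^s\|f\|_\A$. Up to an equivalent norm, $\A$ is a Banach algebra with closed subalgebras $\A^\pm$.

{\rm(ii)} The rational functions bounded on $\R$ form a dense subset of $\A$.

{\rm(iii)} If a square matrix $f\in\A$ is invertible at every point of $\overline\R$, then $f^{-1}\in\A$.

{\rm(iv)} $z\A\subset W_s$. If $f\in\A\cap W_s$, then $(f-f(0))/z\in\A$.
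\end{lem}

\begin{proof}
(i) Suppose $|b|\le|a|$. The kernel of $i\rho e_ae_b=(e^{i\rho a}-1)e_b$ is supported in $|t|\le2|a|$, and the integral of its modulus is at most $2|b|$. Hence $e_ae_b\in\Ao$ and
$$
\|e_ae_b\|_\A\le2|b|(1+2|a|)^s\le2^{s+1}(1+|a|)^s(1+|b|)^s.
$$
The last bound is symmetric in $a,b$, and $e_ae_b$ is continuous in $(a,b)$ as an element of $\Ao$. Integration in $b$ gives the claims about $e_af$. A further integration in $a$ gives $\|fg\|_\A\le c\|f\|_\A\|g\|_\A$. Convolution preserves the support conditions defining $\A^\pm$.

(ii) These functions belong to $\A$ by \eqref{crit}. If $\mu(a)=a^ne^{-|a|}$ on one half-line and $\mu=0$ on the other, then $f$ is rational. Such $\mu$ span a dense subspace of $L_s$. Indeed, a function of polynomial growth that annihilates them has one-sided Laplace transforms vanishing with all derivatives at the point $1$, so it is zero.

(iii) Let $\zeta=(\rho-i)/(\rho+i)$ and let $\chi$ be a character of $\A$. Since $\zeta-\lambda$ is invertible in $\A$ for $|\lambda|\ne1$, we have $\chi(\zeta)=\zeta(\rho_0)$ for some $\rho_0\in\overline\R$. So $\chi$ is evaluation at $\rho_0$ on rational functions, and by (ii) on all of $\A$. Gelfand's theorem now shows that $\det f$ is invertible in $\A$.

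(iv) Apply \eqref{crit} to the last terms in
$$
zf=zf(\iy)+\frac{\rho(f-f(\iy))}{\rho+i},\qquad \frac{f-f(0)}z=f-f(0)+i\,\frac{f-f(0)}\rho .
$$
In the second formula the last term is continuous because $W_s\subset C^1(\R)$.
\end{proof}

{\bf 2.3. Factorization.} For the Wiener algebra, the next lemma is a theorem of I.C. Gohberg and M.G. Krein \cite{GK}. The standard Toeplitz operator argument (cf.\ \cite{CG}) works in $\A$ as well.

\begin{lem}\label{fact}
Let $H\in\A$ be positive definite on $\R$, with $H(\iy)=I$. Then $H=\Phi^*\Phi$, where $\Phi^{\pm1}\in\A^+$ and $\Phi(\iy)=I$.
\end{lem}

\begin{proof}
For a square matrix $f\in\A$, define $\mathcal T_fy=\PP_+(fy)$ on matrices $y\in\Ao^+$. If $f$ is rational, $\PP_-(fy)$ is the sum of the principal parts of $fy$ in the upper half-plane, so $y\mapsto\PP_-(fy)$ has finite rank. By Lemma \ref{alg}(ii), this operator is compact for every $f\in\A$. Hence $\mathcal T_g\mathcal T_f-\mathcal T_{gf}$ is compact, and $\mathcal T_f$ is Fredholm whenever $f$ is invertible in $\A$.

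The path $(1-\theta)I+\theta H$, $0\le\theta\le1$, shows that $\mathcal T_H$ has index zero. If $\mathcal T_Hy=0$, then $Hy\in\Ao^-$, and Parseval's identity gives $\int y^*Hy\,d\rho=0$. So $y=0$, and $\mathcal T_H$ is invertible.

Solve $\mathcal T_Hy=-\PP_+(H-I)$ and put $X=I+y$. Then $HX\in\A^-$. The function $X^*HX$ lies in $\A^-$ and is Hermitian, so it lies in $\A^+$ too and equals its value $I$ at infinity. We take $\Phi=X^{-1}=(HX)^*\in\A^+$.
\end{proof}

\section{Properties of the scattering data}

Throughout this section $Q$ satisfies \eqref{mom}.

\medskip
{\bf 3.1. Jost solutions.} In general, $F_\pm(0,\cdot)$ lies in $W_{s-1}$ but not in $W_s$. We show that the loss is carried by one invertible analytic factor, common to the solution and its derivative. The factor is the Jost solution at a distant point; for other uses of such splittings see \cite{GR,AW2}.

\begin{lem}\label{jost}
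For every $\varepsilon>0$ there are $E_\pm\in I+\Ao^+$, with $\|E_\pm-I\|_\A<\varepsilon$, such that for real $\rho$
$$
F_\pm(0,\rho)=u_\pm E_\pm,\qquad F_\pm'(0,\rho)=(\pm i\rho u_\pm+v_\pm)E_\pm,
$$
where $u_\pm-I\in\Wo_s$, $v_\pm\in\Wo_s$ and $\rho(u_\pm-I)\in W_s$.
\end{lem}

\begin{proof}
By the reflection $x\mapsto-x$, it is enough to treat $F_+$. Put $\eta(a)=\int_a^\iy(1+t)^s\|Q(t)\|\,dt$ for $a\ge0$. The function $\mathcal E(x)=e^{-i\rho x}F_+(x,\rho)$ is the unique solution, bounded as $x\to+\iy$, of
\begin{equation}\label{volt}
\mathcal E(x)=I+\frac12\int_x^\iy e_{2(t-x)}Q(t)\mathcal E(t)\,dt .
\end{equation}

{\bf Step 1.} Regard \eqref{volt} as an equation for $\mathcal E-I$ in the space of bounded continuous maps $[a,\iy)\to\Ao^+$. The free term $\frac14\int_0^\iy e_b\,Q(x+b/2)\,db$ belongs to this space and has norm at most $c\eta(a)$. By Lemma \ref{alg}(i), the integral operator also has norm at most $c\eta(a)$. For large $a$ the Neumann series converges. So $E_+:=\mathcal E(a)$ lies in $I+\Ao^+$, satisfies $\|E_+-I\|_\A\le c\eta(a)<\varepsilon$, and is invertible in $\A^+$.

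{\bf Step 2.} Put $u(x)=\mathcal E(x)E_+^{-1}$ and $v=u'$. Then $u(a)=I$, and differentiation of \eqref{volt} gives
\begin{equation}\label{v}
v(x)=-\int_x^\iy e^{2i\rho(t-x)}Q(t)\bigl(I+V(t)\bigr)dt,\qquad V(t)=\int_a^tv(y)\,dy .
\end{equation}
Consider \eqref{v} in the Banach space of continuous maps $v:[a,\iy)\to\Wo_s$ with finite norm
$$
|v|=\sup_{x\ge a}\|v(x)\|_{W_s}+\int_a^\iy\|v(x)\|_{W_0}\,dx .
$$
We have $\|V(t)\|_{W_0}\le|v|$ and $\|V(t)\|_{W_s}\le t|v|$. Also
$$
\|e^{i\rho b}f\|_{W_s}\le2^s\bigl(|b|^s\|f\|_{W_0}+\|f\|_{W_s}\bigr),\qquad f\in\Wo_s.
$$
Hence the term containing $V$ in \eqref{v} has $W_s$-norm at most $c\eta(a)|v|$, and $W_0$-norm at most $|v|\int_x^\iy\|Q\|$. The same bounds without the factor $|v|$ hold for the free term. Since $\int_a^\iy\!\int_x^\iy\|Q(t)\|\,dt\,dx\le\eta(a)$, equation \eqref{v} is solvable in this space for large $a$.

For fixed real $\rho$, the solution of \eqref{v} is unique in $L^1(a,\iy)$ once $\eta(a)<1$, and $u'$ belongs to $L^1(a,\iy)$. So the solution just found is $u'$, and $v(a)\in\Wo_s$. We now fix $a$.

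{\bf Step 3.} The equation $u''+2i\rho u'=Qu$ gives, for $0\le x\le a$,
$$
v(x)=e^{2i\rho(a-x)}v(a)-\int_x^ae^{2i\rho(t-x)}Q(t)\Bigl(I-\int_t^av(y)\,dy\Bigr)dt .
$$
This is a Volterra equation in $C([0,a];\Wo_s)$, whose operator is bounded pointwise by $c\int_x^a\|v(y)\|_{W_s}dy$. Therefore $v$ and $u-I$ belong to $C([0,a];\Wo_s)$. Integrating the differential equation, we get
$$
2i\rho\,(I-u(0))=v(0)-v(a)+\int_0^aQ(t)u(t)\,dt\in W_s .
$$
It remains to put $u_+=u(0)$ and $v_+=v(0)$.
\end{proof}

{\bf 3.2. Transmission coefficient.} We take $\varepsilon$ in Lemma \ref{jost} small, depending only on $s$ and $m$. Put $E=E_+^\sharp\in\A^+$.

\begin{lem}\label{struct}
There are an orthogonal projector $\Pi$, with $\Pi^\perp=I-\Pi$, and an invertible element $\Omega$ of $\A$ such that
\begin{equation}\label{T}
T=\Omega\,(z\Pi+\Pi^\perp)\,E^{-1}.
\end{equation}
Moreover, $S\in\A$ and $\Ker T(0)\subset\Ker(I+S(0))$.
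\end{lem}

\begin{proof}
By \eqref{wr} at $x=0$ and Lemma \ref{jost},
\begin{alignat*}{2}
2i\rho D&=EwE_-,&\qquad w&=2i\rho\,u_+^\sharp u_-+v_+^\sharp u_--u_+^\sharp v_-,\\
-2i\rho C&=E_+^*\tilde wE_-,&\qquad \tilde w&=v_+^*u_--u_+^*v_- .
\end{alignat*}
Here $w-2i\rho I\in W_s$, $\tilde w\in W_s$ and $w(0)=\tilde w(0)$. Put $d=w/(2i(\rho+i))$. Then $zD=EdE_-$, $d(\iy)=I$, and $d\in\A\cap W_s$ by \eqref{crit}. Lemma \ref{alg}(iv) gives $d=d(0)+zd_2$ with $d_2\in\A$.

Let $\Pi$ project orthogonally onto $\Ran d(0)$, and put $d_1=\Pi d+\Pi^\perp d_2\in\A$. Then
$$
d=(\Pi+z\Pi^\perp)d_1,
$$
so $d_1$ is invertible on $\overline\R\setminus\{0\}$. Suppose that $d_1(0)\xi=0$ for some $\xi\ne0$. Then $d(0)\xi=0$, and $d_2(0)\xi=d(0)\xi'$ for some vector $\xi'$. Consequently,
$$
d(\rho)(\xi-z\xi')=z\bigl(d_2(\rho)\xi-d(0)\xi'\bigr)-z^2d_2(\rho)\xi'=o(z),\qquad\rho\to0 .
$$
But $\|T\|\le1$ by \eqref{G}, so $zd^{-1}=E_-TE$ is bounded, which is a contradiction. Hence $d_1^{-1}\in\A$, and \eqref{T} holds with $\Omega=E_-^{-1}d_1^{-1}$. In particular, $T\in\A$.

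By \eqref{crit}, $\kappa=(\tilde w-w)/(2i\rho)$ belongs to $\A$. We have $C=-E_+^*E^{-1}D-E_+^*\kappa E_-$, whence
$$
S=-E_+^*E^{-1}-E_+^*\kappa E_-T\in\A .
$$
Since $E_+^*(0)=E(0)$, this gives $I+S(0)=-E(0)\kappa(0)E_-(0)T(0)$.
\end{proof}

{\bf 3.3. Reflection coefficient.} The following conditions refer to an arbitrary $m\times m$ matrix function $S$ on $\R$.

\medskip
{\bf Condition C1.} $S(\rho)=\int_\R R(x)e^{-i\rho x}dx$, where $R=R^*$ is integrable and absolutely continuous on $\R$, and
$$
\int_\R(1+|x|)^s\|R'(x)\|\,dx<\iy .
$$

{\bf Condition C2.} $\|S(\rho)\|<1$ for $\rho\ne0$, and $\det(I-S(0))\ne0$.

\medskip
By \eqref{ac}, C1 means that $S\in\A$, $S=o(\rho^{-1})$ and $S^\sharp=S$. Under C1 and C2, the matrix $G(0)=I-S(0)^2$ has the null space $\Ker(I+S(0))$. Let $r$ be its dimension, and let $P$ be the orthogonal projector onto it. In an orthonormal basis with $P=\diag(I,0)$, write
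$$
G=I-S^*S=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix},\qquad
\Gamma=G_{22}^{-1}G_{21},\qquad\Sigma=G_{11}-G_{12}G_{22}^{-1}G_{21},
$$
where $G_{11}$ is $r\times r$. The block $G_{22}$ is positive definite on $\overline\R$. Hence $\Gamma\in\Ao$ and $\Sigma\in I+\Ao$. Both vanish at $\rho=0$, and $\Sigma>0$ elsewhere.

\medskip
{\bf Condition C3.} $\rho^{-1}\Sigma(\rho)$ is the Fourier transform of a function from $L_s$, and the matrix $\lim_{\rho\to0}\rho^{-2}\Sigma(\rho)$ is invertible.

\medskip
{\bf Condition C4.} The function $\gamma(x)=\frac1{2\pi}\int_\R\Gamma(\rho)e^{i\rho x}d\rho$ satisfies
$$
\int_0^\iy(1+x)^s\|\gamma(x)\|\,dx<\iy .
$$

For $r=0$, both C3 and C4 are void. For $r=m$, we have $\Sigma=G$ and C4 is void. Since $\gamma(x)=\hat\Gamma(-x)$, C4 means that $\PP_-\Gamma\in W_s$.

The limit in C3 exists by the first half of that condition. Indeed, $\Sigma/\rho$ is then continuous, and it is nonnegative for $\rho>0$ and nonpositive for $\rho<0$. So it vanishes at zero, and $\Sigma/\rho^2\in\Ao$ by \eqref{crit}. In fact,
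\begin{equation}\label{C3}
\text{C3}\iff\Sigma_0:=|z|^{-2}\Sigma=\Sigma+\rho^{-2}\Sigma\ \text{ is an invertible element of }\A .
\end{equation}
The direct implication follows from Lemma \ref{alg}(iii). The converse follows from Lemma \ref{alg}(iv), because $\Sigma/\rho=z(\rho-i)^{-1}\Sigma_0$.

\begin{thm}\label{nec}
The right reflection coefficient of a potential satisfying \eqref{mom} obeys Conditions {\rm C1--C4}.
\end{thm}

\begin{proof}
Lemma \ref{struct} and property (A) of Theorem \ref{Bond} give C1 and the first half of C2. By \eqref{G},
$$
\Ker T(0)=\Ker(I+S(0))\oplus\Ker(I-S(0)).
$$
The last assertion of Lemma \ref{struct} forces the second summand to be trivial, which proves C2. Together with \eqref{T}, this also gives
\begin{equation}\label{PPi}
\Ran P=\Ker T(0)=E(0)\Ran\Pi .
\end{equation}

By \eqref{T}, the function $zD=E(\Pi+z\Pi^\perp)\Omega^{-1}$ belongs to $\A$. By \eqref{PPi}, its value at zero has range $\Ran P$. The upper left block of $G^{-1}=DD^*$ is $\Sigma^{-1}$. So $|z|^2\Sigma^{-1}$ is the upper left block of $(zD)(zD)^*$. It belongs to $\A$ and is positive definite on $\overline\R$, including $\rho=0$. Now C3 follows from Lemma \ref{alg}(iii) and \eqref{C3}.

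Let $\beta=\binom{\beta_1}{\beta_2}\in\A^+$ be formed by the first $r$ columns of $E(\rho)E(0)^{-1}$. The $r\times r$ block $\beta_1$ satisfies $\|\beta_1-I\|_\A\le c\varepsilon$, so it is invertible in $\A^+$. By \eqref{PPi}, the columns of $E^{-1}\beta$ are constant vectors from $\Ran\Pi$. Hence \eqref{T} gives $T\beta\in z\A$, and so $G\beta=T^*T\beta\in z\A$. The second block row of $G\beta$ is $G_{22}(\Gamma\beta_1+\beta_2)$. Therefore
$$
\Gamma+\beta_2\beta_1^{-1}\in z\A\subset W_s .
$$
The kernel of $\beta_2\beta_1^{-1}\in\A^+$ vanishes for $t<0$, and C4 follows.
\end{proof}

\begin{remark}
The proof shows that $r$ is the rank of $\langle F_+^*(x,0),F_-(x,0)\rangle$. Thus $m-r$ is the multiplicity of the zero-energy resonance (cf.\ \cite{AKM}).
\end{remark}

\section{Solution of the Riemann problem}

In this section $S$ is any function satisfying C1--C4; no potential is given. We first factor the degenerate matrix $G$. Put $Z=\diag(zI,I)$, with blocks of sizes $r$ and $m-r$.

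\begin{lem}\label{T0}
We have $G=T_0^*T_0$ with $T_0=\Phi Z\Lambda$, where $\Phi^{\pm1},\Lambda^{\pm1}\in\A^+$ and $\Phi(\iy)=\Lambda(\iy)=\Lambda(0)=I$. The lower right block of $H=\Phi^*\Phi$ equals $G_{22}$.
\end{lem}

\begin{proof}
By C4, $\Gamma_-=\PP_-\Gamma\in\Ao\cap W_s$. Put
$$
b=\PP_+\Gamma+(1-z)\Gamma_-(0)\in\Ao^+ .
$$
Then $b(0)=\Gamma(0)=0$. The difference $\Gamma-b=\Gamma_--(1-z)\Gamma_-(0)$ lies in $\Ao\cap W_s$ and vanishes at zero. By Lemma \ref{alg}(iv), $\Gamma=b+zg$ with $g\in\Ao$.

Write $L(f)=\begin{pmatrix}I&0\\f&I\end{pmatrix}$. Block elimination gives
$$
G=L(\Gamma)^*\diag(\Sigma,G_{22})L(\Gamma)=\bigl(ZL(\Gamma)\bigr)^*\diag(\Sigma_0,G_{22})\,ZL(\Gamma).
$$
Moreover, $ZL(\Gamma)=ZL(zg)L(b)=L(g)ZL(b)$. Thus $G=(Z\Lambda)^*H(Z\Lambda)$, where
$$
\Lambda=L(b),\qquad H=L(g)^*\diag(\Sigma_0,G_{22})L(g).
$$
Here $\Lambda^{-1}=L(-b)\in\A^+$ and $H_{22}=G_{22}$. By \eqref{C3}, $H$ belongs to $\A$ and is positive definite on $\R$, and $H(\iy)=I$. Lemma \ref{fact} supplies $\Phi$.
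\end{proof}

The inverse of $T_0$ is unbounded at zero when $r>0$. The next lemma shows that the singularity cancels in the left reflection coefficient.

\begin{lem}\label{left}
The function $X(\rho)=T_0(-\rho)S(\rho)T_0(\rho)^{-1}$ belongs to $\A$.
\end{lem}

\begin{proof}
We have $X=\Phi(-\rho)Y\Phi(\rho)^{-1}$, where
$$
Y=Z(-\rho)\tilde S Z(\rho)^{-1},\qquad\tilde S=\Lambda(-\rho)S(\rho)\Lambda(\rho)^{-1}\in\A .
$$
Three blocks of $Y$ clearly lie in $\A$:
$$
Y_{11}=\frac{\rho+i}{\rho-i}\,\tilde S_{11},\qquad Y_{12}=z(-\rho)\tilde S_{12},\qquad Y_{22}=\tilde S_{22}.
$$
It remains to treat $Y_{21}$. Since $S^\sharp=S$, we have $G(-\rho)=I-S(\rho)S^*(\rho)$, and hence $G(-\rho)S(\rho)=S(\rho)G(\rho)$. Inserting $G=T_0^*T_0$ gives $T_0^*(-\rho)X(\rho)=S(\rho)T_0^*(\rho)$. Therefore
$$
Z^*(-\rho)H(-\rho)Y(\rho)=\bigl(\Lambda^*(-\rho)\bigr)^{-1}S(\rho)T_0^*(\rho)\Phi(\rho)\in\A .
$$
The lower left block of the left-hand side is $H_{21}(-\rho)Y_{11}+G_{22}(-\rho)Y_{21}$. As $G_{22}$ is invertible in $\A$, we conclude that $Y_{21}\in\A$.
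\end{proof}

\begin{thm}\label{RP}
Let $S$ satisfy {\rm C1--C4}, and let $\{\tau_k,N_k\}$ be any admissible family. Then there is a function $D$ with properties {\rm B1--B7}, and $R_-'\in L_s$.
\end{thm}

\begin{proof}
We insert the poles by Blaschke--Potapov factors, as in \cite{ZMNP} and \cite[Section 5.2]{B}. For $k=1,\dots,N$ in turn, put
$$
V_k=(U_{k-1}\cdots U_1T_0)(i\tau_k),\qquad U_k(\rho)=I+\frac{2i\tau_k}{\rho-i\tau_k}P_k,
$$
where $P_k\neq0$ is the orthogonal projector with null space $V_k\Ker N_k$. The matrices $V_k$ are invertible, because the $\tau_k$ are distinct and $T_0$ is invertible in the open upper half-plane. The product $U=U_N\cdots U_1$ is unitary on $\R$, and $U\in\A$, $U^{-1}\in\A^+$, $U(\iy)=I$. Define
$$
T=UT_0,\qquad D=T^{-1}=\Lambda^{-1}Z^{-1}\Phi^{-1}U^{-1}.
$$
Properties B1, B3 and B4 hold for each factor in the required form, and B5 follows from $T^*T=T_0^*T_0=G$.

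The zeros of $\det D$ are the points $i\tau_k$. At such a point $T$ has a simple pole with residue $2i\tau_k(U_N\cdots U_{k+1})(i\tau_k)P_kV_k$, whose null space is $\Ker N_k$. Two square matrices with the same null space differ by an invertible left factor, so B2 holds.

Since $\Lambda(0)=I$, we have $\rho D(\rho)\to iP\,\Phi(0)^{-1}U(0)^{-1}$ as $\rho\to0$. This gives B6, because $(S(0)+I)P=0$.

Finally, by Lemma \ref{left},
$$
S_-^*(\rho)=-T(-\rho)S(\rho)T(\rho)^{-1}=-U(-\rho)X(\rho)U(\rho)^{-1}\in\A .
$$
Also $S_-=o(\rho^{-1})$, since $S=o(\rho^{-1})$ and $T(\iy)=I$. By \eqref{ac}, $R_-=\hat S_-$ is integrable and absolutely continuous on $\R$, and $R_-'\in L_s$. This contains B7.
\end{proof}

\section{Necessary and sufficient conditions}

{\bf 5.1. Main theorem.}

\begin{thm}\label{main}
Let $m\ge1$ and $s\ge1$. A collection $J_+=\{S,\{\tau_k,N_k\}_{k=1}^N\}$ is the right scattering data of a potential satisfying \eqref{mom} if and only if $S$ satisfies Conditions {\rm C1--C4} and the family $\{\tau_k,N_k\}$ is admissible. The potential is unique.
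\end{thm}

Necessity is Theorem \ref{nec}. For sufficiency we need one more estimate, which is classical in the scalar case \cite[Chapter 3]{Mar}.

\begin{lem}\label{weight}
If $Q\in L_1$ is Hermitian and both $R_+'$ and $R_-'$ belong to $L_s$, then $Q\in L_s$.
\end{lem}

\begin{proof}
By symmetry, it is enough to consider $x\to+\iy$. Put
$$
\sigma(x)=\int_{2x}^\iy\|M'(t)\|\,dt,\qquad m_x(y)=M(2x+y),\qquad k_x(y)=K(x,x+y),\quad y\ge0 .
$$
Let $\|\cdot\|_1$ and $\|\cdot\|_\iy$ denote the unweighted norms on $(0,\iy)$. Equation \eqref{GLM} reads
$$
(I+\mathcal H_x)k_x=-m_x,\qquad(\mathcal H_xf)(y)=\int_0^\iy f(t)m_x(t+y)\,dt .
$$
We have $\|m_x\|_\iy\le\sigma(x)$. For large $x$, the norm of $\mathcal H_x$ in $L^1(0,\iy)$ is at most $\|m_x\|_1\le1/2$. So $\|k_x\|_1\le1$ and $\|k_x\|_\iy\le2\sigma(x)$.

The map $x\mapsto m_x$ is continuously differentiable in $L^1(0,\iy)$, with $\|\partial_xm_x\|_1=2\sigma(x)$. Hence so is $k_x=-(I+\mathcal H_x)^{-1}m_x$, and $\|\partial_xk_x\|_1\le8\sigma(x)$. Differentiating $K(x,x)=-M(2x)-\int_0^\iy k_xm_x\,dt$, we obtain
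$$
\|Q(x)-4M'(2x)\|\le24\,\sigma(x)^2
$$
for almost all large $x$. Since $R_+'\in L_s$, the function $x\sigma(x)$ is bounded, and $x^s\|M'(2x)\|$ and $x^{s-1}\sigma(x)$ are integrable at $+\iy$. Therefore $x^s\|Q(x)\|$ is integrable at $+\iy$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Conditions C1 and C2 imply (A), and Theorem \ref{RP} gives (B). By Theorem \ref{Bond}, $J_+$ is the right scattering data of a unique Hermitian $Q\in L_1$, whose left reflection coefficient is the function $S_-$ of B7. Now $R_+'\in L_s$ by C1, and $R_-'\in L_s$ by Theorem \ref{RP}. Lemma \ref{weight} gives $Q\in L_s$.
\end{proof}

{\bf 5.2. Special cases.} For $r=0$ and $r=m$, Theorem \ref{main} takes the following form. When $m=1$ there are no other cases.

\begin{cor}\label{pure}
Let $S$ satisfy {\rm C1}, and let $\|S(\rho)\|<1$ for $\rho\ne0$.

{\rm(i)} If $\|S(0)\|<1$, then $S$ is the right reflection coefficient of a potential satisfying \eqref{mom}.

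{\rm(ii)} If $S(0)=-I$, then $S$ is such a coefficient if and only if $\rho^{-1}(I-S^*S)\in W_s$ and the matrix $\lim_{\rho\to0}\rho^{-2}(I-S^*S)$ is invertible.
\end{cor}

For rapidly decaying potentials, C3 and C4 reduce to one scalar condition.

\begin{cor}
A function $S$ is the right reflection coefficient of a Hermitian potential with all moments finite if and only if it satisfies {\rm C1} for every $s$, satisfies {\rm C2}, and $\det(I-S^*S)$ has a zero of exact order $2r$ at $\rho=0$.
\end{cor}

\begin{proof}
Assume C2, and C1 with $s+2$ in place of $s$. Then $\Gamma,\Sigma\in\A_{s+2}\subset W_{s+1}$, which gives C4. Also $\Sigma/\rho\in\A_{s+1}\subset W_s$ by \eqref{crit}. Since $\det G=\det\Sigma\,\det G_{22}$, the second half of C3 is equivalent to the condition on the determinant. Apply Theorem \ref{main} for every $s$ with fixed discrete data. By uniqueness, the potential does not depend on $s$.
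\end{proof}

{\bf 5.3. The role of Condition C4.} Conditions C1--C3 are invariant under the substitution $\rho\mapsto-\rho$. So, for $m=1$, the functions $S(\rho)$ and $S(-\rho)$ are reflection coefficients simultaneously. For matrices this fails.

\begin{thm}\label{example}
For every $m\ge2$ and $s\ge1$ there is a function $S$ satisfying {\rm C1--C3} such that $S(-\rho)$ is the right reflection coefficient of a potential satisfying \eqref{mom}, while $S(\rho)$ is not. The singular values of $S(\rho)$ are $(1+\rho^2)^{-1},0,\dots,0$.
\end{thm}

\begin{proof}
It suffices to take $m=2$ and then add zero rows and columns. Put
$$
g(\rho)=\int_0^\iy\Bigl(\frac1{(1+t)^{s+1}}-\frac{e^{-t}}s\Bigr)e^{-i\rho t}\,dt,\qquad
\delta=\frac1{1+\rho^2},\qquad
S=-\frac{\delta}{1+|g|^2}\begin{pmatrix}1&\bar g\\\bar g&\bar g^2\end{pmatrix}.
$$
Then $g\in\Ao^-$, $g(0)=0$ and $g(-\rho)=\overline{g(\rho)}$, but $g\notin W_s$. Hence $S\in\A$, $S=O(\rho^{-2})$ and $S^\sharp=S$, which is C1. Next,
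$$
S^*S=\frac{\delta^2}{1+|g|^2}\begin{pmatrix}1&\bar g\\g&|g|^2\end{pmatrix}
$$
has the eigenvalues $\delta^2$ and $0$, and $S(0)=\diag(-1,0)$. So C2 holds and $r=1$. A direct computation gives
$$
G_{22}=\frac{1+(1-\delta^2)|g|^2}{1+|g|^2},\qquad
\Sigma=\frac{1-\delta^2}{G_{22}}=|z|^2\,\frac{1+\delta}{G_{22}},\qquad
\Gamma=-g+\Sigma g .
$$
By \eqref{C3}, C3 holds. Since $\Sigma g\in z\A\subset W_s$, C4 is equivalent to $\PP_-g\in W_s$. This is false, because $\PP_-g=g$.

Passing to $S(-\rho)$ replaces $g$ by $\bar g\in\Ao^+$. Now $\PP_-\bar g=0$, so C4 holds. Both claims follow from Theorem \ref{main}.
\end{proof}

In particular, C4 cannot be replaced by any condition on the singular values of $S$, or on $\det(I-S^*S)$.

\medskip
{\bf 5.4. Application to the matrix KdV equation.} For the equation $Q_t=3QQ_x+3Q_xQ-Q_{xxx}$, the scattering data evolve by
\begin{equation}\label{kdv}
S(\rho,t)=e^{8i\rho^3t}S(\rho),\qquad\tau_k(t)=\tau_k,\qquad N_k(t)=e^{8\tau_k^3t}N_k .
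\end{equation}
In \cite[Section 5.3]{B}, solvability of the inverse problem at time $t$ is reduced to estimates for both $R_+$ and $R_-$. The estimates for $R_-$ can now be replaced by a condition on $R_+$ alone.

\begin{cor}
Let $J_+$ be the right scattering data of a potential satisfying \eqref{mom}, and let $t\in\R$. The collection \eqref{kdv} is the right scattering data of a potential satisfying \eqref{mom} if and only if $\rho\,e^{8i\rho^3t}S(\rho)$ is the Fourier transform of a function from $L_s$.
\end{cor}

\begin{proof}
The evolution preserves $S(0)$, $S^*S$, the relation $S^\sharp=S$ and admissibility. So C2--C4 remain valid. By \eqref{crit} and \eqref{ac}, C1 is equivalent to the stated condition.
\end{proof}

Thus the evolved data correspond to a potential with a finite moment of order $s$ exactly when the solution of the linear equation $f_t=-8f_{xxx}$, $f(x,0)=R_+'(x)$, belongs to $L_s$ at that time.

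\end{document}
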